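\documentclass[12pt]{article}
\title{Resistor Networks with Nonlinear Conductors\\ on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\maketitle

\begin{abstract}
Johnson proved that if the linear conductances on a circular planar graph can be recovered from boundary measurements, then so can nonlinear ones. He conjectured the same for every graph, possibly under assumptions of monotonicity or smoothness. We prove the conjecture in its monotone smooth form, for all finite graphs, and with much less than smoothness: it suffices that the conductance functions be increasing bijections which are $C^1$, or bi-Lipschitz, near zero. The main tool is a unique continuation theorem, proved by degree theory, which needs no regularity. We also show that a Baire-typical monotone network on such a graph is determined among all monotone networks. An example with one negative conductance shows that monotonicity cannot be dropped.
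\end{abstract}

\section{Introduction}
A resistor network can be probed from outside by holding its boundary nodes at chosen voltages and recording the current that each one draws. The outcome of all such experiments is the \emph{Dirichlet-to-Neumann map}. When the wiring is known, one can ask whether these measurements determine the resistors. A graph is \emph{weakly recoverable} if they do so for ohmic resistors of positive conductance. It is \emph{strongly recoverable} if they still do so when the current in each edge may be any zero-preserving bijective function of the voltage.

The weakly recoverable circular planar graphs were found in \cite{CIM} and \cite{CGV}, and Johnson \cite{Johnson} proved that they are all strongly recoverable. In his closing remarks he conjectured that the two notions agree on every graph, adding that monotonicity or smoothness might have to be assumed. Jekel \cite[Theorem 9.1]{Jekel} extended Johnson's theorem to the graphs that are \emph{recoverable by scaffolds}, which need not be planar. Both proofs peel the graph away from its boundary one edge at a time, so they do not reach graphs that are weakly recoverable for other reasons.

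Another known approach is to differentiate. The derivative of a nonlinear Dirichlet-to-Neumann map is the response of the linearized network; see \cite[\S 9.1]{Jekel} and \cite{SBH}. Jekel's notes \cite{JekelNotes} apply this to the inverse problem, with particular attention to layerable graphs. On its own, this idea requires the derivatives to exist and be positive. It also sees a conductance function only at the voltages which actually occur across its edge, and it is not clear that all voltages do.

We overcome both difficulties on every graph. After setting up the problem in \S\ref{sec:forward}--\ref{sec:inverse}, we prove in \S\ref{sec:signs} a topological lemma that carries information from linear networks to monotone ones. Section~\ref{sec:voltages} uses it to show that, on a weakly recoverable graph, every voltage occurs across every edge. Section~\ref{sec:propagation} shows that two monotone networks with the same Dirichlet-to-Neumann map are equal as soon as they agree, up to translation, near one operating point. None of this requires regularity. Differentiation enters only in \S\ref{sec:recovery}, to produce that first point.

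Our main result is that \emph{a finite graph is weakly recoverable if and only if it is recoverable among tame monotone networks}. Tameness is a mild condition near zero voltage. It holds for every increasing bijection that is $C^1$ or piecewise $C^1$, even if the derivative vanishes. This settles Johnson's conjecture with the restrictions he suggested. Any uniqueness theorem for positive linear conductances, such as the one for lattices in \cite{DengJin}, therefore has a nonlinear counterpart.

In \S\ref{sec:typical} we treat typical networks, with no regularity imposed on the competing network. In \S\ref{sec:negative} we show that the conjecture is false without monotonicity. A failure of this kind was already reported, for an annular graph, in Jekel's problem list \cite{JekelProblems}; we give a short self-contained example. We do not prove the conjecture for \emph{all} pairs of monotone networks, and \S\ref{sec:closing} describes the case that remains.

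\tableofcontents

\section{The Dirichlet-to-Neumann Map}\label{sec:forward}
Let $\Gamma$ be a finite graph with vertex set $V$, edge set $E$, and a set $B\subseteq V$ of boundary vertices. Multiple edges are allowed, and each edge is given an arbitrary direction. Connected components can be treated separately, and an edge in a component without boundary can never be recovered. So we assume that $\Gamma$ is connected and that $B$ and $E$ are nonempty. Let $H\subseteq\R^B$ be the Euclidean space of functions with sum zero.

\begin{definition}
A \emph{state} is a pair $(\phi,\iota)\in\R^V\times\R^E$ such that the net flow of $\iota$ out of each interior vertex is zero. Its \emph{boundary voltage} is $\phi|_B$, and its \emph{boundary current} $\partial\iota\in H$ is the net flow out of each boundary vertex. We write $d\phi(e)$ for the value of $\phi$ at the start of $e$ minus its value at the end. A state is \emph{passive} if $\sgn d\phi(e)=\sgn\iota(e)$ for every $e$.
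\end{definition}
For any state $(\phi,\iota)$ and any $\psi\in\R^V$, summation by parts gives
\begin{equation}\label{green}
\sum_e d\psi(e)\,\iota(e)=\langle\psi|_B,\partial\iota\rangle .
\end{equation}

\begin{lemma}\label{bounds}
If a passive state $(\phi,\iota)$ has boundary voltage $f$ and boundary current $j$, then $\max|\phi|\le\max|f|$ and $\max|\iota|\le\sum_b|j(b)|$. Also $\langle f,j\rangle\ge0$, with equality only if $\phi$ is constant.
\end{lemma}
\begin{proof}
Let $A=\{\phi\ge t\}$. Each edge with exactly one end in $A$ carries a positive current out of $A$, and these currents add up to $\sum_{b\in A\cap B}j(b)$. This bounds $\iota$. If $t>\max f$, then there are no such edges, so $A$ is empty by connectedness. The lower bound on $\phi$ is symmetric. The last claim follows from (\ref{green}).
\end{proof}

\begin{definition}
A \emph{bijective network} $\gamma$ assigns to each edge a bijection $\gamma_e:\R\to\R$ with $\gamma_e(0)=0$. It is \emph{monotone} if every $\gamma_e$ is increasing, and hence a homeomorphism. A state is \emph{compatible} with $\gamma$ if $\iota(e)=\gamma_e(d\phi(e))$ for every $e$. The \emph{Dirichlet--Neumann relation} of $\gamma$ is the set of pairs $(\phi|_B,\partial\iota)$ arising from compatible states.
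\end{definition}

If $\gamma$ is monotone, every boundary voltage $f$ belongs to some compatible state \cite[Theorem 2.4]{Johnson}. The difference of two compatible states is passive, so by Lemma~\ref{bounds} this state is unique and depends continuously on $f$. We call it $s_\gamma(f)$. We write $v_e(f)$ for its voltage drop across $e$ and $\Lambda_\gamma(f)$ for its boundary current. Adding a constant to $f$ changes neither of these. So we restrict to $f\in H$, and the \emph{Dirichlet-to-Neumann map} $\Lambda_\gamma:H\to H$ carries the same information as the Dirichlet--Neumann relation.

We identify $c\in\C=(0,\infty)^E$ with the linear network $\gamma_e(x)=c_ex$. The map $\Lambda_c$ is linear, symmetric by (\ref{green}), and continuous in $c$. For such a network,
\[ v_e(f)=\langle w_e(c),f\rangle \]
for a vector $w_e(c)\in H$ that depends continuously on $c$.

In general the currents in $s_\gamma(f)$ are not Lipschitz functions of $f$. Minty's change of variables \cite{Minty} repairs this.

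\begin{lemma}\label{minty}
For monotone $\gamma$, the map $T_\gamma(f)=f+\Lambda_\gamma(f)$ is a homeomorphism of $H$ with $1$-Lipschitz inverse. The map $R_\gamma=s_\gamma\circ T_\gamma^{-1}$ is Lipschitz, with a constant depending only on $\Gamma$.
\end{lemma}
\begin{proof}
Let $g$ and $j$ be the boundary voltage and current of $s_\gamma(f)-s_\gamma(f')$. Since $\langle g,j\rangle\ge0$,
\[ |T_\gamma(f)-T_\gamma(f')|^2=|g+j|^2\ge|g|^2+|j|^2 .\]
So $T_\gamma$ is injective with closed image. The image is also open, by invariance of domain, and is therefore $H$. The Lipschitz bounds follow from the same inequality and Lemma~\ref{bounds}.
\end{proof}

\section{The Inverse Problem}\label{sec:inverse}
The following terminology is from \cite{Johnson}.
\begin{definition}
$\Gamma$ is \emph{weakly recoverable} if $c\mapsto\Lambda_c$ is injective on $\C$. It is \emph{strongly recoverable} if distinct bijective networks have distinct Dirichlet--Neumann relations.
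\end{definition}

\begin{definition}
An increasing homeomorphism $h$ of $\R$ is \emph{nonsingular at $x$} if, on some open interval around $x$, it is absolutely continuous with $h'>0$ almost everywhere. It is \emph{tame} if the points where it is nonsingular are dense in some neighborhood of $0$. A monotone network is \emph{tame} if every $\gamma_e$ is tame.
\end{definition}
If $h$ is $C^1$ near $0$, then it is tame, because the open set $\{h'>0\}$ is dense there. The power laws $\sgn(x)|x|^\alpha$ with $\alpha>0$ are tame, and so is any $h$ that is bi-Lipschitz near $0$. Away from a neighborhood of $0$, a tame function is an arbitrary increasing homeomorphism.

We can now state the main result.
\begin{theorem}\label{main}
For any finite graph with boundary $\Gamma$, the following are equivalent:
\begin{itemize}
\item $\Gamma$ is weakly recoverable.
\item Distinct tame monotone networks on $\Gamma$ have distinct Dirichlet-to-Neumann maps.
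\end{itemize}
\end{theorem}
Networks in $\C$ are tame, so the second condition implies the first. For the converse, we begin with a consequence of weak recoverability.

\begin{definition}
A set $S\subseteq E$ is \emph{independent} if, for every $c\in\C$, the vectors $w_e(c)$ with $e\in S$ are linearly independent.
\end{definition}

\begin{lemma}\label{pairs}
If $\Gamma$ is weakly recoverable, then every set of one or two edges is independent.
\end{lemma}
\begin{proof}
If $w_e(c)=0$, then every state compatible with $c$ stays compatible when $c_e$ is changed. So $\Lambda_c$ does not change, a contradiction.

Now suppose that $e\ne e'$ and that $w_e(c)$ and $w_{e'}(c)$ are multiples of one vector $w\ne0$. Let $c'\in\C$ agree with $c$ outside $\{e,e'\}$. For $f\perp w$, the state $s_c(f)$ is also compatible with $c'$. Thus the symmetric map $\Lambda_{c'}-\Lambda_c$ vanishes on $w^\perp$, and it equals $k(c')\,ww^T$ for a real number $k(c')$. By weak recoverability, $k$ is a continuous injection of $(0,\infty)^2$ into $\R$. No such injection exists.
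\end{proof}

\section{Sign Vectors}\label{sec:signs}
The difference of two states of a monotone network is a state of a linear network, whose conductances are slopes of chords of the $\gamma_e$. These slopes can tend to $0$ or $\infty$, and linear information is lost in the limit. We avoid this by remembering only signs, of which there are finitely many. Adding vectors with non-conflicting signs is a standard device in network theory; see \cite{Rockafellar}.

\begin{definition}
The \emph{sign vector} of a passive state is $(\sgn d\phi(e))_{e\in E}$. Let $\Sigma$ be the set of nonzero sign vectors of passive states. Write $\sigma\preceq\tau$ if $\sigma_e\in\{0,\tau_e\}$ for every $e$. For a fixed monotone $\gamma$ and $f,p\in H$, let $\tau(f,p)$ be the sign vector of $s_\gamma(f)-s_\gamma(p)$.
\end{definition}
If $f\ne p$, then $\tau(f,p)\in\Sigma$. For fixed $\sigma$, the condition $\sigma\preceq\tau(f,p)$ is open in $(f,p)$.

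\begin{lemma}\label{key}
Let $\gamma$ be monotone, let $S\subseteq E$ be nonempty and independent, and let $\epsilon\in\{\pm1\}^S$. Let $U\subseteq H$ be a bounded open set and $p\in U$. Suppose $\D\subseteq\Sigma$ is such that every $f\in\partial U$ satisfies $\sigma\preceq\tau(f,p)$ for some $\sigma\in\D$. Then there is an $f\in\partial U$ such that, for each $e\in S$, some $\sigma\in\D$ satisfies
\[ \sigma\preceq\tau(f,p)\qquad\text{and}\qquad\sigma_e=\epsilon_e. \]
\end{lemma}
\begin{proof}
For each $\sigma\in\D$, fix a passive state $s^\sigma$ with sign vector $\sigma$ and boundary voltage in $H$. Choose $K\ge1$ so that, on every edge where one of these states is nonzero, its ratio of current to voltage drop lies in $[1/K,K]$. For $f\in\overline U$, put
\[ \lambda_\sigma(f)=\prod_{e:\,\sigma_e\ne0}\max\bigl(0,\ \sigma_e(v_e(f)-v_e(p))\bigr),\qquad
(\phi_f,\iota_f)=\sum_{\sigma\in\D}\lambda_\sigma(f)\,s^\sigma .\]
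These are continuous in $f$, and $\lambda_\sigma(f)>0$ exactly when $\sigma\preceq\tau(f,p)$. So there is no cancellation on any edge. The state $(\phi_f,\iota_f)$ is therefore passive, its ratios lie in $[1/K,K]$, and its sign vector is $\preceq\tau(f,p)$. For $f\in\partial U$, this sign vector is nonzero.

Let $g(f)=\phi_f|_B\in H$, and let $j(f)=\Lambda_\gamma(f)-\Lambda_\gamma(p)$. For $f\in\partial U$, equation (\ref{green}) gives
\[ \langle g(f),j(f)\rangle>0\qquad\text{and}\qquad\langle f-p,j(f)\rangle>0 .\]
So the segment from $g(f)$ to $f-p$ misses $0$, and the Brouwer degree $\deg(g,U,0)$ is $1$.

For $\eta>0$, define a continuous map $c^\eta:\overline U\to[1/K,K]^E$ by
\[ c^\eta_e(f)=\frac{\iota_f(e)\,d\phi_f(e)+\eta}{d\phi_f(e)^2+\eta}. \]
Since $|x|\eta/(x^2+\eta)\le\sqrt\eta$ for all $x$, we have
\begin{equation}\label{almost}
|\iota_f(e)-c_e^\eta(f)\,d\phi_f(e)|\le K\sqrt\eta .
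\end{equation}
For $c\in\C$, let $y(c)\in H$ be the shortest vector with $\langle w_e(c),y(c)\rangle=\epsilon_e$ for all $e\in S$. Since $S$ is independent, $y(c)$ exists, is nonzero, and is continuous in $c$. The map $-y\circ c^\eta$ has no zero in $\overline U$, so its degree is $0$. The straight-line homotopy from $g$ to this map must therefore vanish at some $f_\eta\in\partial U$. That is, $g(f_\eta)$ is a positive multiple of $y(c^\eta(f_\eta))$.

Let $\eta\to0$ along a sequence for which $f_\eta\to f\in\partial U$ and $c^\eta(f_\eta)\to c\in[1/K,K]^E$. Both $g(f)$ and $y(c)$ are nonzero, so $g(f)=t\,y(c)$ with $t>0$. By (\ref{almost}), the state $(\phi_f,\iota_f)$ is compatible with $c$. Hence
\[ d\phi_f(e)=\langle w_e(c),g(f)\rangle=t\epsilon_e\qquad(e\in S). \]
So for each $e\in S$, some $\sigma$ with $\lambda_\sigma(f)>0$ has $\sigma_e=\epsilon_e$.
\end{proof}

\section{Voltages Across Edges}\label{sec:voltages}
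From here through \S\ref{sec:typical}, we assume that $\Gamma$ is weakly recoverable. By Lemma~\ref{pairs}, we may apply Lemma~\ref{key} to any one or two edges.

\begin{theorem}\label{onto}
For every monotone network and every edge $e$, the map $v_e:H\to\R$ is open and surjective.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{key} with $S=\{e\}$, $\D=\Sigma$, and $U$ a ball around $p$. It shows that every sphere around $p$ contains a point where $v_e>v_e(p)$ and a point where $v_e<v_e(p)$. Since balls are connected, $v_e$ is open.

Suppose that $v_e$ is bounded above, and let $\D=\{\sigma\in\Sigma:\sigma_e\ne1\}$. We claim that whenever $|f|$ is large enough, some $\sigma\in\D$ satisfies $\sigma\preceq\tau(f,0)$. Otherwise there are counterexamples $f_k$ with $|f_k|\to\infty$. After passing to a subsequence, each $v_a(f_k)$, for $a\in E$, either stays bounded or tends to $\pm\infty$. Put $\sigma_a=0$ or $\pm1$ accordingly. Then $\sigma\ne0$ because $\Gamma$ is connected, $\sigma_e\ne1$, and $\sigma\preceq\tau(f_k,0)$ for large $k$.

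To contradict the choice of $f_k$, it remains to see that $\sigma\in\Sigma$. Let $A=\{a:\sigma_a=0\}$. Suppose a linear subspace $L\subseteq\R^E$ contains vectors $x_k$ that are bounded on $A$ and tend to $\sigma_a\infty$ at each $a\notin A$. A linear right inverse of the restriction map $L\to L|_A$ gives a bounded sequence $x_k'\in L$ that agrees with $x_k$ on $A$. For large $k$, the vector $x_k-x_k'\in L$ has signs exactly $\sigma$. This applies to the voltage drops of $s_\gamma(f_k)$, with $L$ the space of all $d\phi$. Because each $\gamma_a$ is an increasing homeomorphism of $\R$, it also applies to their currents, with $L$ the space of all currents of states. Together these give a passive state with sign vector $\sigma$, proving the claim.

Now apply Lemma~\ref{key} to a large ball around $0$, with $S=\{e\}$ and $\epsilon_e=1$. It yields $\sigma\in\D$ with $\sigma_e=1$, which is absurd. So $v_e$ is unbounded above. Symmetrically it is unbounded below, and so it is surjective.
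\end{proof}

The next lemma says that if each edge is confined to an interval of voltages, then one edge can be brought to the end of its interval while the others stay inside theirs.

\begin{lemma}\label{facet}
Let $\gamma$ be monotone, let $J_e$ be an open interval for each $e$, and let
\[ \Omega=\{f\in H: v_e(f)\in J_e\text{ for all }e\}. \]
If $\Omega$ is neither empty nor all of $H$, then there is an $m\in\partial\Omega$ such that $v_e(m)\notin J_e$ for exactly one edge $e$.
\end{lemma}
\begin{proof}
For $x\in\partial\Omega$, let $S(x)=\{e:v_e(x)\notin J_e\}$. This set is nonempty, and $v_e(x)$ is an endpoint of $J_e$ for each $e\in S(x)$. Choose $m\in\partial\Omega$ with $|S(m)|$ least, and suppose that $S(m)$ contains two edges $e\ne e'$. Reversing edges if necessary, we may assume that $v_e(m)$ and $v_{e'}(m)$ are right endpoints.

For $x\in\partial\Omega$ near $m$ we have $S(x)\subseteq S(m)$, and so $S(x)=S(m)$. By continuity, there is an open ball $N$ centered at $m$ such that
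\begin{equation}\label{stuck}
v_{e'}(x)=v_{e'}(m)\qquad\text{for all }x\in\partial\Omega\cap\overline N .
\end{equation}

Let $X=\overline\Omega\cap\partial N$ and $\D_0=\{\tau(x,m):x\in X\}$. Since $v_e\le v_e(m)$ on $\overline\Omega$, no $\sigma\in\D_0$ has $\sigma_e=1$. The set of pairs $(x,p)$ such that $\sigma\preceq\tau(x,p)$ for some $\sigma\in\D_0$ is open, and it contains the compact set $X\times\{m\}$. So it contains $X\times\{p\}$ for some $p\in\Omega\cap N$. Fix this $p$, and let
\[ \D_1=\{\tau(x,p):x\in\partial\Omega\cap\overline N\}. \]
By (\ref{stuck}), every $\sigma\in\D_1$ has $\sigma_{e'}=1$.

The boundary of $U=\Omega\cap N$ lies in $X\cup(\partial\Omega\cap\overline N)$. So Lemma~\ref{key} applies with $\D=\D_0\cup\D_1$, $S=\{e,e'\}$, $\epsilon_e=1$ and $\epsilon_{e'}=-1$. It gives a point $f$ and $\sigma,\sigma'\in\D$, both $\preceq\tau(f,p)$, with $\sigma_e=1$ and $\sigma'_{e'}=-1$. Then $\sigma\notin\D_0$, so $\sigma\in\D_1$ and $\sigma_{e'}=1$. Thus $\tau(f,p)_{e'}$ equals both $1$ and $-1$, a contradiction.
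\end{proof}

\section{The Propagation of Agreement}\label{sec:propagation}
We first show that a discrepancy on a single edge is always visible from the boundary.

\begin{lemma}\label{one-edge}
Let $(\phi,\iota)$ be a state with zero boundary voltage and zero boundary current. If $\sgn d\phi(a)=\sgn\iota(a)$ for all edges $a$ except possibly one edge $e$, then the state is zero.
\end{lemma}
\begin{proof}
Choose $c\in\C$ with $\iota(a)=c_a\,d\phi(a)$ for all $a\ne e$, and let $t=\iota(e)-c_e\,d\phi(e)$. Since $w_e(c)\ne0$, there is a state compatible with $c$ whose voltage $\psi$ has $d\psi(e)\ne0$. Using (\ref{green}) twice,
\[ 0=\sum_a d\psi(a)\,\iota(a)=\sum_a d\phi(a)\,c_a\,d\psi(a)+t\,d\psi(e)=t\,d\psi(e). \]
So $t=0$. The state is therefore passive, and it vanishes by Lemma~\ref{bounds}.
\end{proof}

\begin{theorem}\label{continuation}
Let $\gamma$ and $\tilde\gamma$ be monotone networks with $\Lambda_\gamma=\Lambda_{\tilde\gamma}$. If $s_\gamma-s_{\tilde\gamma}$ is constant on some open ball $O\subseteq H$, then $\gamma=\tilde\gamma$.
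\end{theorem}
\begin{proof}
The constant is a state $(\psi,\kappa)$ with zero boundary voltage and current. Put
\[ \hat\gamma_e(x)=\tilde\gamma_e(x-d\psi(e))+\kappa(e),\qquad \hat s(f)=s_{\tilde\gamma}(f)+(\psi,\kappa). \]
The functions $\hat\gamma_e$ are increasing homeomorphisms, though we do not yet know that they fix $0$. The state $\hat s(f)$ is compatible with $\hat\gamma$, and by Lemma~\ref{bounds} it is the only such state with boundary voltage $f$. It has the same boundary current as $s_\gamma(f)$.

Let $v_e$ refer to the network $\gamma$. On $O$ we have $s_\gamma=\hat s$, so $\gamma_e=\hat\gamma_e$ on $v_e(O)$, which is an open interval by Theorem~\ref{onto}. Let $J_e$ be the largest open interval containing $v_e(O)$ on which $\gamma_e=\hat\gamma_e$, and define $\Omega\supseteq O$ as in Lemma~\ref{facet}. For $f\in\overline\Omega$, the state $s_\gamma(f)$ is compatible with $\hat\gamma$, so $s_\gamma(f)=\hat s(f)$.

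Suppose that $\Omega\ne H$, and take $m$ and $e$ from Lemma~\ref{facet}. Then $s_\gamma(m)=\hat s(m)$. So for $f$ near $m$ and $a\ne e$, the voltage drops of both $s_\gamma(f)$ and $\hat s(f)$ across $a$ lie in $J_a$. On $J_a$ the two conductance functions coincide and are increasing. Lemma~\ref{one-edge} therefore applies to $s_\gamma(f)-\hat s(f)$, and shows that $s_\gamma=\hat s$ near $m$. Since $v_e$ is open, it follows that $\gamma_e=\hat\gamma_e$ near $v_e(m)$. But $v_e(m)$ is an endpoint of $J_e$, contradicting maximality.

Hence $\Omega=H$ and $s_\gamma=\hat s$ everywhere. Taking $f=0$ gives $(\psi,\kappa)=0$, so $\hat\gamma=\tilde\gamma$. Finally, $J_e\supseteq v_e(H)=\R$ by Theorem~\ref{onto}.
\end{proof}

\section{Nonlinear Recovery}\label{sec:recovery}
It remains to find a ball on which $s_\gamma-s_{\tilde\gamma}$ is constant. We use Rademacher's theorem, together with a consequence of the coarea formula \cite[Chapter 3]{EG}: the gradient of a real Lipschitz function vanishes almost everywhere on the preimage of any null set. Note that for $c\in\C$, the map $R_c$ of Lemma~\ref{minty} is linear, and its boundary voltage component is $(I+\Lambda_c)^{-1}$.

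\begin{lemma}\label{tangent}
Let $\gamma$ be monotone and $O\subseteq H$ be open. Suppose that each $\gamma_e$ is nonsingular at every point of $v_e(O)$. For each $e$, let $P_e\subseteq(0,\infty)$ be a nonempty set containing $\gamma_e'(x)$ for almost every $x\in v_e(O)$. Then for almost every $m\in T_\gamma(O)$, there is a $c\in\prod_eP_e$ with $DR_\gamma(m)=R_c$.
\end{lemma}
\begin{proof}
Let $x_e(m)$ and $y_e(m)=\gamma_e(x_e(m))$ be the voltage drop and current of $R_\gamma(m)$ on $e$. Both are Lipschitz. Let $N_e$ be the set of points of $v_e(O)$ at which $\gamma_e$ does not have a derivative in $P_e$. Then $N_e$ is null, and so is $\gamma_e(N_e)$, by absolute continuity.

For almost every $m\in T_\gamma(O)$ with $x_e(m)\in N_e$, both $\nabla x_e(m)$ and $\nabla y_e(m)$ vanish, and we choose $c_e\in P_e$ arbitrarily. When $x_e(m)\notin N_e$, we take $c_e=\gamma_e'(x_e(m))$. In both cases $\nabla y_e(m)=c_e\nabla x_e(m)$, for almost every $m$.

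So for each $h\in H$, the state $DR_\gamma(m)h$ is compatible with $c$. Its boundary voltage lies in $H$. Its boundary voltage and current add up to $h$, because those of $R_\gamma(m)$ add up to $m$. It is therefore $R_c(h)$.
\end{proof}

\begin{theorem}\label{one-point}
Let $\gamma$ and $\tilde\gamma$ be monotone networks with $\Lambda_\gamma=\Lambda_{\tilde\gamma}$, and let $v_e$ and $\tilde v_e$ be their voltage drops. Suppose there is one $f\in H$ such that every $\gamma_e$ is nonsingular at $v_e(f)$ and every $\tilde\gamma_e$ is nonsingular at $\tilde v_e(f)$. Then $\gamma=\tilde\gamma$.
\end{theorem}
\begin{proof}
The hypothesis on $f$ holds throughout some ball $O$ around $f$. Let $T=T_\gamma=T_{\tilde\gamma}$. By Lemma~\ref{tangent}, for almost every $m\in T(O)$ there are $c,\tilde c\in\C$ with
\[ DR_\gamma(m)=R_c,\qquad DR_{\tilde\gamma}(m)=R_{\tilde c}. \]
The maps $R_\gamma$ and $R_{\tilde\gamma}$ have the same boundary voltage component, namely $T^{-1}$. So $(I+\Lambda_c)^{-1}=(I+\Lambda_{\tilde c})^{-1}$, and $c=\tilde c$ by weak recoverability. The Lipschitz map $R_\gamma-R_{\tilde\gamma}$ thus has zero derivative almost everywhere on the connected open set $T(O)$, and is constant there. Hence $s_\gamma-s_{\tilde\gamma}$ is constant on $O$, and Theorem~\ref{continuation} applies.
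\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
Let $\gamma$ and $\tilde\gamma$ be tame, with $\Lambda_\gamma=\Lambda_{\tilde\gamma}$. The maps $v_e$ and $\tilde v_e$ vanish at $0$, and are continuous and open. So in a small ball around $0$, each of the $2|E|$ nonsingularity conditions in Theorem~\ref{one-point} holds on a dense open set. These sets have a common point, and hence $\gamma=\tilde\gamma$.
\end{proof}

\section{Typical Networks}\label{sec:typical}
Theorem~\ref{main} asks that both networks be tame. For most $\gamma$, nothing need be asked of the competitor. Let $\M$ be the space of monotone networks on $\Gamma$, with the topology of locally uniform convergence. It is a $G_\delta$ subset of $C(\R)^E$, and so is completely metrizable. Call $\gamma\in\M$ \emph{determined} if no other member of $\M$ has the same Dirichlet-to-Neumann map.

\begin{theorem}\label{typical}
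Let $\Gamma$ be weakly recoverable.
\begin{description}
\item[(a)] There is a proper algebraic subset $Z\subseteq\R^E$ such that $\gamma\in\M$ is determined whenever every $\gamma_e$ is $C^1$ near $0$ and $(\gamma_e'(0))_e\in\C\setminus Z$.
\item[(b)] The determined networks contain a dense $G_\delta$ subset of $\M$.
\end{description}
\end{theorem}
Typical monotone functions are purely singular \cite{Zamfirescu}, so (b) concerns networks outside the scope of Theorem~\ref{main}.

For the proof we allow conductances $b\in[0,\infty]^E$. A state is compatible with $b$ if $\iota(e)=b_e\,d\phi(e)$ whenever $b_e<\infty$, and $d\phi(e)=0$ whenever $b_e=\infty$.

\begin{definition}
We say that $b\in[0,\infty]^E$ \emph{imitates} $c\in\C$ if, for every $f\in H$, some state compatible with $b$ has boundary voltage $f$ and boundary current $\Lambda_cf$.
\end{definition}

\begin{lemma}\label{exceptional}
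Each $b$ imitates at most one $c$. There is a proper algebraic subset $Z\subseteq\R^E$ containing every $c$ that is imitated by some $b\notin\C$.
\end{lemma}
\begin{proof}
Any two states compatible with $b$ satisfy $\sum_ed\phi(e)\iota'(e)=\sum_ed\phi'(e)\iota(e)$. So if $b$ imitates $c$ and $c'$, then (\ref{green}) gives $\langle f,\Lambda_{c'}f'\rangle=\langle f',\Lambda_cf\rangle$ for all $f,f'\in H$. Thus $\Lambda_c=\Lambda_{c'}$ and $c=c'$.

The set $[0,\infty]^E\setminus\C$ is a finite union of orthants of dimension less than $|E|$. On each orthant, imitation is a partially defined semialgebraic function. Its image, and the Zariski closure of that image, have dimension less than $|E|$ \cite[\S 2.8]{BCR}.
\end{proof}

\begin{lemma}\label{rigid}
Let $\gamma\in\M$, and let $\hat R$ be a map from $H$ to states, with the same boundary voltage and current as $R_\gamma$. Suppose that every difference $\hat R(m)-\hat R(m')$ satisfies $d\phi(e)\iota(e)\ge0$ on every edge. If $\hat R$ is differentiable at $m$, and $DR_\gamma(m)=R_c$ with $c\in\C\setminus Z$, then $D\hat R(m)=R_c$.
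\end{lemma}
\begin{proof}
The voltage drop and current of $D\hat R(m)h$ on an edge are two linear forms in $h$ whose product is nonnegative. So either the first is zero, or the second is a nonnegative multiple of the first. All the states $D\hat R(m)h$ are therefore compatible with a single $b\in[0,\infty]^E$. They have the same boundary data as the states $R_c(h)$, so $b$ imitates $c$. Since $c\notin Z$, we have $b\in\C$. Then $b$ also imitates itself, so $b=c$ and $D\hat R(m)=R_c$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{typical})]
For (a), choose open intervals $P_e\ni\gamma_e'(0)$ with $\prod_eP_e\subseteq\C\setminus Z$. Lemma~\ref{tangent} applies with these $P_e$ on a small ball $O$ around $0$. If $\Lambda_{\tilde\gamma}=\Lambda_\gamma$, then Lemma~\ref{rigid} with $\hat R=R_{\tilde\gamma}$ shows that $DR_{\tilde\gamma}=DR_\gamma$ almost everywhere on $T_\gamma(O)$. So $s_\gamma-s_{\tilde\gamma}$ is constant on $O$, and $\gamma=\tilde\gamma$ by Theorem~\ref{continuation}.

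For (b), call $\gamma\in\M$ \emph{good} if each $\gamma_e$ is piecewise linear with finitely many pieces, and every choice of one slope from each $\gamma_e$ lies outside $Z$. The slopes of a piecewise linear approximation can be perturbed freely, so good networks are dense. We claim that
\begin{equation}\label{stable}
\text{if $\gamma$ is good and $\Lambda_{\gamma^k}\to\Lambda_\gamma$ locally uniformly, then $\gamma^k\to\gamma$.}
\end{equation}

The maps $R_{\gamma^k}$ are uniformly Lipschitz and vanish at $0$, so every subsequence has a further subsequence converging to a Lipschitz map $\hat R$. By Lemma~\ref{minty},
\[ |T_{\gamma^k}^{-1}(T_\gamma f)-f|\le|T_\gamma f-T_{\gamma^k}f|\to0 .\]
So $\hat R$ has the same boundary data as $R_\gamma$. The sign condition of Lemma~\ref{rigid} passes to the limit. Lemmas~\ref{tangent} and~\ref{rigid}, with $O=H$ and $P_e$ the set of slopes of $\gamma_e$, give $D\hat R=DR_\gamma$ almost everywhere. Hence $\hat R=R_\gamma$, and so $R_{\gamma^k}\to R_\gamma$.

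By Theorem~\ref{onto}, every $x\in\R$ is the voltage drop across $e$ of some $R_\gamma(m)$. So there are $x_k\to x$ with $\gamma^k_e(x_k)\to\gamma_e(x)$. Since the $\gamma_e^k$ are increasing and $\gamma_e$ is continuous, this forces $\gamma_e^k\to\gamma_e$ locally uniformly. This proves (\ref{stable}).

The map $\Psi:\gamma\mapsto\Lambda_\gamma$ from $\M$ to $C(H,H)$ is continuous. Indeed, if $\gamma^k\to\gamma$ and $f_k\to f$, then the states $s_{\gamma^k}(f_k)$ are bounded, and each of their limit points must be $s_\gamma(f)$. Fix a metric on $\M$. Let $G_n$ be the union of all sets $\Psi^{-1}(W)$ that have diameter less than $1/n$, with $W$ open. Then $G_n$ is open, and by (\ref{stable}) it contains every good network. So $\bigcap_nG_n$ is a dense $G_\delta$, and each of its members is determined.
\end{proof}

\section{A Negative Conductance}\label{sec:negative}
We now show that monotonicity cannot be omitted from Theorem~\ref{main}, even for linear conductors. The computation is the classical replacement of a star by a complete graph.

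Take indices modulo $3$. Let $\Gamma_0$ have interior vertices $x_k$ and boundary vertices $a$, $b_k$, $d_k$. Join $x_k$ to each of $b_k,b_{k+1},d_k,a$, and join $a$ to each $d_k$.

\begin{theorem}\label{example}
$\Gamma_0$ is weakly recoverable but not strongly recoverable. In fact, it carries a one-parameter family of linear networks, each with exactly one negative conductance, which have unique solutions to the Dirichlet problem and share one Dirichlet-to-Neumann map.
\end{theorem}
\begin{proof}
Consider linear networks in which the four conductances at each $x_k$ have positive sum. These four conductances, toward $b_k,b_{k+1},d_k,a$ respectively, can be written uniquely as
\[ z_k\alpha_k,\quad z_k\beta_k,\quad z_k\rho_k,\quad z_k\theta_k,\qquad\text{where } z_k=\alpha_k+\beta_k+\rho_k+\theta_k>0. \]
Let $g_k$ be the conductance between $a$ and $d_k$. The voltage at $x_k$ is determined by the boundary voltages. Eliminating it gives a symmetric response matrix $\Lambda$ with zero row sums. The off-diagonal entries of $-\Lambda$ are
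\begin{gather*}
\lambda(b_k,b_{k+1})=\alpha_k\beta_k,\qquad \lambda(b_k,d_k)=\alpha_k\rho_k,\qquad \lambda(b_{k+1},d_k)=\beta_k\rho_k,\\
\lambda(a,b_k)=\alpha_k\theta_k+\beta_{k-1}\theta_{k-1},\qquad \lambda(a,d_k)=\rho_k\theta_k+g_k,
\end{gather*}
and zero for all other pairs.

If all conductances are positive, the first line determines $\alpha_k$, $\beta_k$ and $\rho_k$. The three entries $\lambda(a,b_k)$ then give a linear system for the $\theta_k$, with determinant
\[ \alpha_1\alpha_2\alpha_3+\beta_1\beta_2\beta_3>0. \]
So the $\theta_k$ are determined, and then so are the $g_k$. Thus $\Gamma_0$ is weakly recoverable.

Now let $\beta_1=-1$, and let all the other $\alpha_k,\beta_k,\rho_k$ equal $1$. For $|t|<1$, put
\[ \theta_1=\theta_2=2+t,\qquad\theta_3=2-t,\qquad g_k=4-\theta_k. \]
Every $z_k$ is positive, and every conductance is positive except $z_1\beta_1$. The entries $\lambda(a,b_k)$ are $4,0,4$, and each $\lambda(a,d_k)$ is $4$. So $\Lambda$ does not depend on $t$, while $g_1=2-t$ does.
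\end{proof}

Since $\Gamma_0$ is not strongly recoverable, it is covered neither by Johnson's theorem nor by Jekel's theorem on scaffolds. Theorems~\ref{main} and~\ref{typical} do apply to it.

\section{Closing Remarks}\label{sec:closing}
On every finite graph, recovering positive linear conductances is equivalent to recovering tame monotone ones. Theorem~\ref{example} shows that the conductance functions cannot be allowed to decrease. The example with bounded conductance functions in \cite[\S 4]{Johnson} shows that surjectivity cannot be dropped either. We have not been able to decide whether tameness is needed.

\begin{conjecture}
On a weakly recoverable graph, every monotone network is determined.
\end{conjecture}

Sections \ref{sec:signs}--\ref{sec:propagation} hold for all monotone networks, so it would suffice to prove that $s_\gamma-s_{\tilde\gamma}$ is constant on one ball whenever $\Lambda_\gamma=\Lambda_{\tilde\gamma}$. By Theorem~\ref{one-point}, in a counterexample there would have to be, for \emph{every} boundary voltage, an edge of one of the two networks that fails to be nonsingular at its operating voltage. The obstacle is that the tangent networks may then have conductances $0$ or $\infty$, and weak recoverability does not pass to the graphs obtained by deleting or contracting edges.

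\end{document}
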